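\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\frac12}
\DeclareMathOperator{\erfc}{erfc}

\title{\sc a heat kernel proof of delayed parabolic \\
regularity for curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 8pt
\parindent 0pt

\maketitle

\begin{abstract}
Sobnack and Topping proved that if a non-negative graph enclosing area $A_0$ with the $x$-axis evolves under curve shortening flow, then its gradient is bounded in terms of $A_0$ and $t$ alone as soon as $t>A_0/\pi$. We give a short proof of a slightly stronger estimate. It uses only the weak maximum principle and one integration by parts against the heat kernel in the height variable.
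\end{abstract}

\section{Introduction}
\label{intro}

Curve shortening flow moves a plane curve with velocity equal to its curvature vector. For the graph of a function $y(\cdot,t)$, with tangent angle $\theta:=\arctan y_x\in(-\frac\pi2,\frac\pi2)$, it takes the form
\begin{equation}
\label{GCSF}
y_t=\frac{y_{xx}}{1+y_x^2}=\theta_x .
\end{equation}
In this paper a \emph{flow} is a continuous function $y:\R\times[0,\infty)\to\R$ that is smooth and solves \eqref{GCSF} for $t>0$. Nothing is assumed at spatial infinity. Ecker-Huisken \cite{EH1,EH2} constructed a flow starting from any locally Lipschitz function, and Chou-Zhu \cite{CZ} showed that it is unique.

A bound on the height of the initial graph yields a gradient bound at every positive time, as was shown by Evans-Spruck \cite[\S5.2]{ES}; see also \cite{CM,Cl,AC}. Sobnack-Topping \cite{ST1} discovered that a bound on the \emph{area} under the graph also yields a gradient bound, but only after a delay.

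\begin{thm}[{Delayed gradient estimate, \cite[Theorem 1.2]{ST1}}]
\label{ST_thm}
Let $y$ be a flow whose initial data $y_0\geq0$ has $A_0:=\|y_0\|_{L^1(\R)}\in(0,\infty)$. Then
\begin{equation}
\label{ST_est}
\arctan|y_x(x,t)|\leq\frac{A_0}{4t}+\frac\pi4
\end{equation}
for all $x\in\R$ and $t>0$. In particular, $|y_x|\leq\tan(\frac{A_0}{4t}+\frac\pi4)$ once $t$ exceeds the threshold time $\tau:=\frac{A_0}\pi$.
\end{thm}

The threshold cannot be lowered; see \cite[Theorem 1.1]{ST1} or Remark \ref{sharp_rmk}.

The proof in \cite{ST1} is built on the self-similar solution that emerges from a right-angled wedge. The flow is compared with translates of this solution using Angenent's crossing principle \cite{An}. Conservation of area is established by approximating with compactly supported data and appealing to uniqueness. The estimate \eqref{ST_est} is then extracted from area identities for the wedge. The same paper contains a Harnack inequality with a more direct proof, but for general data that controls the gradient only beyond time $2\tau$. Harnack inequalities have since led to a local height estimate \cite{So} and to delayed regularity for non-graphical curves \cite{ST2}. As far as we know, the wedge argument has remained the only proof of \eqref{ST_est}.

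Our purpose is to give an elementary proof that needs no self-similar solution, no crossing principle and no existence or uniqueness theory. What it produces is the following inequality, from which \eqref{ST_est} follows by a few lines of calculus.

\begin{thm}[Area controls angle]
\label{main_thm}
In the setting of Theorem \ref{ST_thm}, we have
\begin{equation}
\label{main_est}
\cos\theta+\half\cos^2\theta\geq1-\frac\tau t
\end{equation}
throughout $\R\times(0,\infty)$.
\end{thm}

This is slightly stronger than \eqref{ST_est} for each $t>\tau$. For example, as $t\downarrow\tau$ it bounds $|y_x|$ by $(1+o(1))\frac{t}{t-\tau}$, whereas \eqref{ST_est} gives $(\frac4\pi+o(1))\frac t{t-\tau}$.

The idea is to treat the height, rather than $x$, as the space variable. A steep piece of curve, viewed as a graph over the vertical axis, almost solves the linear heat equation. We turn this into two exact inequalities. The first, in Section \ref{angle_sect}, is that a non-negative flow satisfies
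$$\cos\theta\geq\erfc\Big(\frac{y}{2\sqrt t}\Big).$$
Applying it from below and from above, we learn that a steep point at time $T$ lies far above the axis, and far below the top of the graph at every earlier time (see Figure \ref{gap_fig}). The graph has therefore been crossing a wide band of heights, at least twice, for the whole of the time $T$. The second inequality, in Section \ref{area_sect}, says that this requires an area of almost $\pi T$. We put the two together in Section \ref{proof_sect}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-5,0) -- (5.5,0);
\draw[thick, domain=-5:5, samples=200]
plot (\x, {4/(1+3*\x*\x)+0.8/(1+(\x+2.5)*(\x+2.5))});
\draw[dashed] (-3,4.11) node[left]{$M(t)$} -- (3.5,4.11);
\draw[dashed] (-3,2.5) node[left]{$c$} -- (3.5,2.5);
\draw[<->] (3,0) -- node[right]{$\geq 2z\sqrt{T}$} (3,2.5);
\draw[<->] (3,2.5) -- node[right]{$\geq 2z\sqrt{T-t}$} (3,4.11);
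\path (-2.6,1.4) node{$y(\cdot,t)$};
\end{tikzpicture}
\caption{The graph at a time $t<T$, given that at time $T$ there is a point of height $c$ at which $\cos\theta=\erfc(z)$.}
\label{gap_fig}
\end{figure}

The individual techniques are familiar. The first inequality is an explicit estimate of the kind in \cite[\S5.2]{ES} and \cite[Theorem 1.3]{ST1}, and heat equation barriers for the gradient can be found in Clutterbuck's thesis \cite[Chapter 8]{Cl}. The second comes from differentiating a convex function of the solution, as in Kruzhkov's entropy method \cite{Kr}, and is close in spirit to comparison of mass concentrations \cite{Va}. Our contribution is to show that comparison with the \emph{linear} heat equation, carried out in this way, loses neither the threshold time nor the estimate \eqref{ST_est}.

Sobnack-Topping also prove a refinement of Theorem \ref{ST_thm} that is stronger for large times, and whose statement involves the wedge itself. The wedge solution is $t^{\half}W(xt^{-\half})$, where $W:(0,\infty)\to(0,\infty)$ is a convex decreasing diffeomorphism with $W^{-1}=W$. The existence of such a solution of \eqref{GCSF} is classical \cite{EH1,Is}. Write $\sigma(x):=\int_x^\infty W$, which we will see is a decreasing bijection $(0,\infty)\to(0,\frac\pi2)$, and define $F$ by $F(\sigma(x)):=\half xW(x)+\sigma(x)$.

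\begin{thm}[{Refined estimates, \cite[Theorems 1.5 and 1.8]{ST1}}]
\label{refined_thm}
In the setting of Theorem \ref{ST_thm}, for all $x\in\R$ and $t>\tau$ we have
$$y(x,t)\leq t^\half\,W\Big(\sigma^{-1}\Big(\frac{A_0}{2t}\Big)\Big)
\qquad\text{and}\qquad
\arctan|y_x(x,t)|\leq F\Big(\frac{A_0}{2t}\Big).$$
\end{thm}

In Section \ref{wedge_sect} we recover this too, again without the crossing principle, by changing the barrier in Section \ref{angle_sect}. The proofs of Theorems \ref{ST_thm} and \ref{main_thm} are independent of that section.

\section{Height controls angle}
\label{angle_sect}

In this section we bound the tangent angle in terms of the height using the maximum principle. Given a flow $y$, define $\Box:=\partial_t-\cos^2\theta\,\partial_x^2$. Equation \eqref{GCSF} says that $\Box y=0$. It also gives $\theta_t=\cos^2\theta\,y_{xt}=\cos^2\theta\,\theta_{xx}$. Thus, by the chain rule,
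\begin{equation}
\label{box_ids}
\Box\theta=0\qquad\text{and}\qquad
\Box[\phi(y,t)]=\phi_t-\sin^2\theta\,\phi_{hh}
\end{equation}
for any smooth function $\phi(h,t)$. In particular $\Box(x^2+y^2+3t)=1$, which lets us handle spatial infinity in the standard way, cf.~\cite{EH2}.

\begin{lem}[Maximum principle]
\label{MP_lem}
Let $w$ be smooth on $\R\times(0,\infty)$, with $w\leq C(1+|y|)$ for some constant $C$. Suppose that $w_+:=\max\{w,0\}$ extends continuously by zero to $t=0$, and that $\Box w\leq0$ wherever $w>0$. Then $w\leq0$.
\end{lem}

\begin{proof}
For $\ep,T>0$, the function $w_+-\ep(x^2+y^2+3t)$ is continuous on $\R\times[0,T]$ and tends to $-\infty$ as $|x|\to\infty$, uniformly in $t$. At a positive maximum we would have $w>0$, $t>0$ and $\Box w\geq\ep$, which is impossible. So the function is non-positive, and we let $\ep\downarrow0$.
\end{proof}

For $h\in\R$ and $t>0$, define
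$$E(h,t):=\erfc\Big(\frac h{2\sqrt t}\Big)=\frac1{\sqrt{\pi t}}\int_h^\infty e^{-r^2/4t}\,dr.$$
This solves $E_t=E_{hh}$, decreases in $h$, and satisfies $E(h,t)+E(-h,t)=2$, so that $E(0,t)=1$. For $h\geq0$ we have $E_{hh}=\frac h{2t}|E_h|\geq0$ and
$$\frac h{2t}E\leq\frac1{\sqrt{\pi t}}\int_h^\infty\frac r{2t}e^{-r^2/4t}\,dr=|E_h|.$$
Therefore $E$ is log-concave in $h$ there:
\begin{equation}
\label{log_concave}
EE_{hh}\leq E_h^2\qquad\text{for }h\geq0.
\end{equation}

\begin{lem}[Height controls angle]
\label{angle_lem}
Let $y$ be a flow and let $0\leq a<t$.
\begin{enumerate}
\item[(i)] If $y(\cdot,a)\geq0$, then at time $t$ we have $y\geq0$ and $\cos\theta\geq E(y,t-a)$.
\item[(ii)] If $y(\cdot,a)\leq M$, then at time $t$ we have $y\leq M$ and $\cos\theta\geq E(M-y,t-a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is part (i) for the flow $M-y$. In part (i) we may translate time so that $a=0$. Lemma \ref{MP_lem} with $w=-y$ then gives $y\geq0$.

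Call a smooth function $\phi:(0,\infty)^2\to(0,\frac\pi2)$ a \emph{barrier} if $\phi(h,t)$ decreases in $h$, tends to zero as $t\downarrow0$ for each $h$, and satisfies
\begin{equation}
\label{barrier}
0\leq\phi_t\leq\cos^2\phi\;\phi_{hh}.
\end{equation}
We claim that for every barrier and every $\delta>0$,
\begin{equation}
\label{barrier_est}
|\theta|\leq\frac\pi2-\phi(y+\delta,t).
\end{equation}
Indeed, for either choice of sign, the function $w:=\phi(y+\delta,t)\pm\theta-\frac\pi2$ is bounded, and $w_+\leq\phi(\delta,t)\to0$ as $t\downarrow0$. Where $w>0$ we have $|\theta|>\frac\pi2-\phi>0$, and hence $\sin^2\theta>\cos^2\phi$. Since $\phi_{hh}\geq0$, at such points \eqref{box_ids} gives
$$\Box w=\phi_t-\sin^2\theta\;\phi_{hh}\leq\phi_t-\cos^2\phi\;\phi_{hh}\leq0.$$
The claim now follows from Lemma \ref{MP_lem}.

Take $\phi:=\arcsin E$. Then $\phi_t\geq0$, and by \eqref{log_concave},
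$$\cos\phi\,\big(\cos^2\phi\;\phi_{hh}-\phi_t\big)=(1-E^2)E_{hh}+EE_h^2-E_t=E\,(E_h^2-EE_{hh})\geq0.$$
So $\phi$ is a barrier, and \eqref{barrier_est} reads $\cos\theta\geq E(y+\delta,t)$. Let $\delta\downarrow0$.
\end{proof}

\section{The area needed to stay tall}
\label{area_sect}

In this section $y$ is a flow as in Theorem \ref{ST_thm}. We show that its graph cannot rise well above a large height $c$ throughout a time interval $(0,T)$ unless $T$ is at most a little more than $\tau$.

We first record the behaviour at spatial infinity. By Lemma \ref{angle_lem} we have $y\geq0$. Integrating \eqref{GCSF} gives
\begin{equation}
\label{flux}
\int_{-R}^Ry(x,t)\,dx=\int_{-R}^Ry_0\,dx+\int_0^t\big(\theta(R,s)-\theta(-R,s)\big)\,ds\leq A_0+\pi t
\end{equation}
for every $R>0$, so $y(\cdot,t)$ is integrable. For fixed $t>0$, Lemma \ref{angle_lem}(i) bounds $|y_x|$ on the set where $y\leq1$. Thus $\min\{y(\cdot,t),1\}$ is both Lipschitz and integrable, and must tend to zero at infinity. Using Lemma \ref{angle_lem}(i) once more, we conclude that for each $t>0$,
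\begin{equation}
\label{decay}
y(x,t)\to0\quad\text{and}\quad\theta(x,t)\to0\qquad\text{as }|x|\to\infty.
\end{equation}
In particular $M(t):=\max_xy(x,t)$ exists for $t>0$. It is non-increasing by Lemma \ref{angle_lem}(ii).

\begin{lem}[Area inequality]
\label{area_lem}
For all $T>0$ and $c\geq0$ we have
\begin{equation}
\label{area_est}
T-\tau\leq\int_0^T\Big[E(c,T-t)+\half E\big(M(t)-c,T-t\big)\Big]\,dt.
\end{equation}
\end{lem}

\begin{proof}
For $h\geq0$ and $t<T$, define
$$g(h,t):=\half E(c-h,T-t)+\half E(c+h,T-t),\qquad G(h,t):=\int_0^hg(r,t)\,dr.$$
Then $g_t=-g_{hh}$, and
$$g_h=\frac{e^{-(h-c)^2/4(T-t)}-e^{-(h+c)^2/4(T-t)}}{\sqrt{4\pi(T-t)}}\geq0$$
is the backward Dirichlet heat kernel of the half-line. As $g_h(0,t)=0$, we have $G_t=-g_h$. As $g$ is positive and increases to $1$ when $h\to\infty$, we have $0\leq g\leq1$ and $0\leq G\leq h$.

Evaluating $g$ and $g_h$ at $(y(x,t),t)$, we compute from \eqref{GCSF} that
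$$\partial_t[G(y,t)]=g\,\theta_x-g_h=\partial_x[g\,\theta]-g_h\,(1+y_x\theta).$$
For $p>0$ we have $\frac\pi2-\arctan p=\arctan\frac1p\leq\frac1p$. Hence $1+y_x\theta\geq\frac\pi2|y_x|$, and so
\begin{equation}
\label{key}
\partial_t[G(y,t)]+\frac\pi2\,\big|\partial_x[g(y,t)]\big|\leq\partial_x[g\,\theta].
\end{equation}
Integrate this over $[-R,R]\times[t_1,t_2]$, discard the non-negative term at time $t_2$, and let $t_1\downarrow0$ and $t_2\uparrow T$. The result is
$$\frac\pi2\int_0^T\!\!\int_{-R}^R\big|\partial_x[g(y,t)]\big|\,dx\,dt
\leq A_0+\int_0^T\big(|\theta(R,t)|+|\theta(-R,t)|\big)\,dt.$$
The last integral tends to zero as $R\to\infty$, by \eqref{decay} and dominated convergence. Also by \eqref{decay}, as $x$ runs over $\R$ the function $g(y(x,t),t)$ rises from $g(0,t)$ to $g(M(t),t)$ and returns. Its total variation is therefore at least twice the difference of these values, and we obtain
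$$\pi\int_0^T\big[g(M(t),t)-g(0,t)\big]\,dt\leq A_0=\pi\tau.$$
It remains to substitute $g(0,t)=E(c,T-t)$ and
\[g(M(t),t)\geq\half E\big(c-M(t),T-t\big)=1-\half E\big(M(t)-c,T-t\big).\qedhere\]
\end{proof}

Note how the threshold time has arisen. The factor $\pi$ is the limiting angle $\frac\pi2$ in \eqref{key}, counted once on the way up the graph and once on the way down.

\section{The delayed gradient estimate}
\label{proof_sect}

We now combine Lemmas \ref{angle_lem} and \ref{area_lem}.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Fix $x_0\in\R$ and $T>0$, and set $c:=y(x_0,T)$ and $v:=\cos\theta(x_0,T)\in(0,1]$. The two parts of Lemma \ref{angle_lem}, applied from times $0$ and $t\in(0,T)$ respectively, give
$$E(c,T)\leq v\qquad\text{and}\qquad E\big(M(t)-c,T-t\big)\leq v.$$
The function $\log E(\cdot,T)$ is concave on $[0,\infty)$ by \eqref{log_concave}, and vanishes at $0$. So for $r\in(0,1]$ and $k:=r^{-\half}\geq1$ we have
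$$E(c,rT)=E(kc,T)\leq E(c,T)^k\leq v^k\leq v^2+(2-k)_+(v-v^2).$$
The last step is clear for $k\geq2$, and follows from the convexity of $k\mapsto v^k$ for $k\in[1,2]$. We insert these bounds into \eqref{area_est}, with $T-t=rT$. Since $\int_0^1(2-r^{-\half})_+\,dr=\half$, we find that
\[1-\frac\tau T\leq v^2+\half(v-v^2)+\half v=v+\half v^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ST_thm}]
Write $v=\cos\theta$. If $v>\frac34$ then $|\theta|<\frac\pi4$ and \eqref{ST_est} is immediate, so suppose that $v\leq\frac34$. The function $1+\frac{v^2}6-\frac\pi4(1+\frac v2)$ is decreasing on $[0,\frac34]$, and its value at $\frac34$ is $\frac{35-11\pi}{32}>0$. Theorem \ref{main_thm} therefore gives
$$\frac\pi4\Big(1-\frac\tau t\Big)\leq\frac\pi4\Big(v+\frac{v^2}2\Big)\leq v+\frac{v^3}6\leq\arcsin v=\frac\pi2-|\theta|.$$
As $\pi\tau=A_0$, this is \eqref{ST_est}.
\end{proof}

\begin{rmk}
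\label{sharp_rmk}
Letting $R\to\infty$ in \eqref{flux} and using \eqref{decay} shows that $\|y(\cdot,t)\|_{L^1}=A_0$ for all $t$. Integrating $(y^2)_x$ on either side of a maximum point then gives $M(t)^2\leq A_0\|y_x(\cdot,t)\|_{L^\infty}$. If $y_0$ is supported in $[-R,R]$, then the identity in \eqref{flux} also gives $2R\,M(t)\geq A_0-\pi t$. By taking $R$ small, we see that at a time $t<\tau$ neither the height nor the gradient can be bounded in terms of $A_0$ and $t$.
\end{rmk}

\section{The refined estimates}
\label{wedge_sect}

In this section we prove Theorem \ref{refined_thm}. The final integration is that of \cite[\S5]{ST1}, but we reach it through \eqref{barrier_est} rather than by counting crossings.

We begin by deriving the facts we need about $W$. Set $\beta:=-\arctan W'$, which decreases from $\frac\pi2$ to $0$. Equation \eqref{GCSF} for $t^\half W(xt^{-\half})$ says that
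$$-\beta'=\half(W-xW').$$
Both terms on the right are positive, so $W$ is integrable. Being also monotone, it satisfies $xW(x)\to0$ both as $x\downarrow0$ and as $x\to\infty$. The functions $\beta$ and $\half xW+\sigma$ have the same derivative and vanish at infinity, so they coincide. Thus $\sigma$ decreases from $\frac\pi2$ to $0$, and $F=\beta\circ\sigma^{-1}$. Finally, differentiating $W(W(h))=h$ gives $\frac\pi2-\beta(h)=\beta(W(h))$.

\begin{proof}[Proof of Theorem \ref{refined_thm}]
By parabolic scaling we may work at $t=1$, with $A_0<\pi$. Fix $x_0\in\R$. If $y(x_0,1)=0$ then $y_x(x_0,1)=0$ and there is nothing to prove. Otherwise, set $\xi:=W(y(x_0,1))$.

Up to sign, $\phi(h,t):=\beta(ht^{-\half})$ is the tangent angle of the wedge solution, so $\phi_t=\cos^2\phi\;\phi_{hh}$ by the first identity in \eqref{box_ids}. Since $\beta$ decreases to zero, $\phi$ is a barrier. At time $1$, the estimate \eqref{barrier_est} becomes
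\begin{equation}
\label{wedge_angle}
|\theta|\leq\frac\pi2-\beta(y+\delta)=\beta\big(W(y+\delta)\big).
\end{equation}
Equivalently, $|W'(y+\delta)\,y_x|\leq1$, so the function $x\mapsto W(y(x,1)+\delta)$ is $1$-Lipschitz. Applying the decreasing function $W=W^{-1}$ and letting $\delta\downarrow0$, we obtain
$$y(x,1)\geq W\big(\xi+|x-x_0|\big)\qquad\text{for all }x\in\R.$$
We integrate this, using the conservation of area from Remark \ref{sharp_rmk}, to get $A_0\geq2\sigma(\xi)$. That is, $\xi\geq\sigma^{-1}(\frac{A_0}2)$. Both conclusions follow, because $W$ and $\beta$ are decreasing, $y(x_0,1)=W(\xi)$, and $|\theta(x_0,1)|\leq\beta(\xi)$ by \eqref{wedge_angle}.
\end{proof}

\end{document}
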